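\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Spectrum of the Lam\'e operator]{Spectrum of the Lam\'e operator over the upper half plane: Arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
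We describe the spectrum of the Lam\'e operator
\[L=\frac{d^2}{dx^2}-g(g+1)\wp(x+z_0;\tau)\quad\text{in }L^2(\R,\CC)\]
for every integer $g\ge1$, as $\tau$ ranges over the whole upper half plane. For every $\tau$, all intersection points of spectral arcs are orthogonal crossings of two arcs, with at most one exception, which is a tripod or a triple crossing. The curves along which intersections occur are counted exactly in each triangle of the Farey tessellation. Off the lines $\re\tau\in\frac12+\Z$ and a discrete set, only two graphs occur: $g+1$ disjoint arcs, and $g+1$ arcs with a single crossing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $\tau\in\HH=\{\im\tau>0\}$, let $\wp(z)=\wp(z;\tau)$ be the Weierstrass function of the lattice $\Lambda_\tau=\Z+\Z\tau$. We write $g_2,g_3$ for its invariants, $j(\tau)$ for the modular invariant, and $\eta_1=\zeta(z+1)-\zeta(z)$ for the first quasi-period. Put
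\[\omega_1=1,\qquad\omega_2=\tau,\qquad\omega_3=\tau-1,\qquad e_k=\wp(\omega_k/2).\]

Fix an integer $g\ge1$ and set $N=g(g+1)$. Our subject is the spectrum $\sigma(L^g_\tau)$ in $L^2(\R,\CC)$ of the Lam\'e operator
\[L^g_\tau=\frac{d^2}{dx^2}-N\wp(x+z_0;\tau),\]
where the line $z_0+\R$ avoids $\Lambda_\tau$. By \cite{RB}, $\sigma(L_\tau^g)=\Delta^{-1}([-2,2])$, where $\Delta(\la)$ is Hill's discriminant. This set is independent of $z_0$ and has connected complement. It is a finite union of analytic arcs, exactly one of which is unbounded, and their endpoints are zeros of the spectral polynomial $Q(\la;\tau)$ of degree $2g+1$; see \cite{GW,GW2}.

Let $d(\la)$ be the number of semi-arcs of the spectrum that meet at $\la$. We call $\la$ an \emph{intersection point} if $d(\la)\ge3$, and we use the following names.

\begin{center}
\begin{tabular}{ccc}
\begin{tikzpicture}\foreach \t in {60,180,300}{\draw[thick](0,0)--(\t:0.6);}\fill(0,0)circle(1.5pt);\end{tikzpicture}&
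\begin{tikzpicture}\foreach \t in {0,90,180,270}{\draw[thick](0,0)--(\t:0.55);}\fill(0,0)circle(1.5pt);\end{tikzpicture}&
\begin{tikzpicture}\foreach \t in {0,60,120,180,240,300}{\draw[thick](0,0)--(\t:0.6);}\fill(0,0)circle(1.5pt);\end{tikzpicture}\\
\small tripod, $d=3$&\small simple crossing, $d=4$&\small triple crossing, $d=6$
\end{tabular}
\end{center}

When $\re\tau=0$, the spectrum consists of $g+1$ disjoint real intervals (Ince \cite{Ince}). The case $g=1$ with general $\tau$ was investigated in \cite{GW2,HHV}. On the line $\tau=\frac12+ib$ the spectrum is symmetric about $\R$. Along this line, Chen, Fu and Lin \cite{CFL} found all nine graphs for $g=2$, and Fu \cite{Fu} found ten graphs for $g=3$, for $b$ outside a compact interval. All three pictures above appear in both lists. For general $g$ and $\tau$, Chen and Lin \cite{CL-cusp} proved that at most one endpoint is an intersection point, and they located the corresponding $\tau$ when $g=2$.

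Here we remove both the restriction on $g$ and the symmetry. Our first result says that the singularities seen in \cite{CFL,Fu} are the only ones that ever occur.

\begin{theorem}\label{thm-local}
Let $g\ge1$ and $\tau\in\HH$. Every intersection point of $\sigma(L^g_\tau)$ is either a tripod at a simple zero of $Q$, or a simple or triple crossing at which $Q\neq0$. At most one intersection point is not a simple crossing, and there is no such point if $j(\tau)$ is algebraic.
\end{theorem}

Next we determine where intersections occur. Let
\[\cI=\{(\tau,\la):\la\text{ is an intersection point of $\sigma(L_\tau^g)$ or a multiple zero of }Q\}.\]
The half plane is tiled by the \emph{Farey triangles}, which are the images under $SL_2(\Z)$ of
\[F_0=\{\tau\in\HH:0\le\re\tau\le1,\ |\tau-\tfrac12|\ge\tfrac12\}.\]
The set $\cI$ is invariant under $\tau\mapsto\tau+1$, so the next theorem covers all of $\HH$.

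\begin{theorem}\label{thm-curves}
Let $g\geq 1$.
\begin{enumerate}
\item Over $F_0$, the set $\cI$ is the disjoint union of $g(g+1)/2$ analytic arcs $\cI_{k,l}$, $1\le l\le k\le g$, each of which projects to an immersed curve in $F_0$. The arc $\cI_{k,l}$ comes from $i\infty$ with asymptote $\re\tau=\frac{2l-1}{2k}$. It ends at a double zero of $Q$ if $k<g$, and over the semicircle $|\tau-\frac12|=\frac12$ if $k=g$. For $\tau\in F_0$ all intersection points are simple crossings.
\item Let $F$ be a Farey triangle which is not a translate of $F_0$. Exactly $g(g+1)/2$ values $\tau\in F$ give a tripod. Over $F$, the set $\cI$ is a compact graph made of $g(g+2)$ edge-disjoint, piecewise analytic paths. Of their ends, three lie at each tripod, one at each of the $g(g-1)/2$ double zeros of $Q$ over $F$, and $g$ over each side of $F$.
\end{enumerate}
\end{theorem}

For $g=2$ the number of tripods is due to Chen and Lin \cite{CL-cusp}. The numbers $\frac{2l-1}{2k}$ also arise as the limits of the Lin--Wang curves found by Chou, Wang and Wu \cite{CWW}.

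Our main theorem shows that, up to translation, the line studied in \cite{CFL,Fu} is the only curve along which several intersections can persist.

\begin{theorem}\label{thm-main}
For each $g\ge1$ there is a closed discrete set $\mathcal E_g\subset\HH$ with the following property. If $\re\tau\notin\frac12+\Z$ and $\tau\notin\mathcal E_g$, then $\sigma(L^g_\tau)$ is the union of $g$ bounded simple analytic arcs and one unbounded simple analytic arc. Moreover:
\begin{enumerate}
\item if $\tau$ is not in the projection of $\cI$, the arcs are pairwise disjoint;
\item otherwise two of them cross once, at a right angle, and there is no other intersection.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) For $g\ge2$ the lines must be excluded. For $g=2$ see \cite{CFL}. In general, symmetry places the $\lceil g/2\rceil$ arcs $\cI_{k,l}$ with $k=2l-1$ over $\re\tau=\frac12$.

(2) Theorems \ref{thm-local} and \ref{thm-curves} hold without exception, in particular on the interval left open in \cite{Fu}. However, for $\tau\in\mathcal E_g$ and on the excluded lines we do not determine how the intersection points are distributed among the components of the spectrum. So we do not obtain a list of global graphs for those $\tau$.
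\end{remark}

Theorem \ref{thm-curves}(1) comes from a minimum principle on the curve of critical points of the Floquet exponent. Theorem \ref{thm-local} uses in addition a transcendence theorem of Schneider; transcendence was used in a similar spirit by Gun and Oesterl\'e \cite{GO} to exclude multiple zeros of quasi-modular forms. Theorem \ref{thm-main} uses the Ax--Schanuel theorem of Pila and Tsimerman \cite{PT}.

\section{Spectral theory of Lam\'e operators}

\subsection{Floquet exponents}
We recall some classical facts on the equation
\begin{equation}\label{eq-lame}
y''=(N\wp(z)+\la)y;
\end{equation}
see \cite[\S23.7]{WW}, \cite[\S7]{CLW} and \cite[\S2]{CWW}. Give $\la,\wp,\eta_1,g_2,g_3$ the weights $2,2,2,4,6$. There is a homogeneous polynomial $\Phi\in\Q[g_2,g_3,\la,\wp]$, monic of degree $g$ in $\la$ and of degree $g$ in $\wp$, which is a product of two solutions. We take $Q\in\Q[g_2,g_3,\la]$ monic. If $C^2=Q\ne0$, then $\Phi=y_+y_-$, where
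\[\frac{y_\pm'}{y_\pm}=\frac{\Phi'}{2\Phi}\pm\frac C\Phi,\qquad y_\pm(z+\omega)=e^{\pm i\theta_\omega}y_\pm(z)\quad(\omega\in\Lambda_\tau).\]
We normalize $f=y_+/y_-$ by $f(0)=1$, so that $f(-z)=1/f(z)$. The exponents $\theta_\omega$ are defined modulo $2\pi$, are additive in $\omega$, and change sign with $C$. Put
\[\Delta_\omega=2\cos\theta_\omega,\qquad W_\omega=\frac{\sin\theta_\omega}{C},\qquad P_\omega=\int_{z_0}^{z_0+\omega}\Phi\,dz.\]
An index $k\in\{1,2,3\}$ stands for $\omega_k$, and we write $\Delta=\Delta_1$, $P=P_1$. There are homogeneous $A,B\in\Q[g_2,g_3,\la]$, with $A$ monic of degree $g$ in $\la$ and $\deg B<g$, such that
\begin{equation}\label{eq-P}
P=A+\eta_1B,\qquad P_2=\tau P-2\pi iB,\qquad\partial_\la\theta_\omega=\frac{P_\omega}{2iC}.
\end{equation}
From the definitions and $\theta_3=\theta_2-\theta_1$ we get
\begin{equation}\label{eq-W}
\Delta_\omega^2-4=-4QW_\omega^2,\quad\partial_\la\Delta=iPW_1,\quad W_1^2=W_2^2+W_3^2-\Delta W_2W_3.
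\end{equation}

Let $y_0=z^{g+1}+\cdots$ be the solution that is regular at $0$. It is a fixed multiple of $(y_+-y_-)/C$, so $W_\omega$ is a fixed multiple of the Wronskian of $y_0(z)$ and $y_0(z+\omega)$. Hence $W_\omega$ is holomorphic on $\HH\times\CC$. If $\omega$ is primitive and $W_\omega=0$, then $y_0(\omega-z)=\pm y_0(z)$, so that $y_0y_0'$ vanishes at $\pm\omega/2$. By \eqref{eq-W}, $W_\omega$ has order $\frac12$ in $\la$. Therefore $\partial_\la\log W_\omega=\sum_v(\la-v)^{-1}$, summed over its infinitely many zeros $v$.

Near $\la_0\in\sigma(L^g_\tau)$ the function $(\theta_1(\la)-\theta_1(\la_0))^2$ is holomorphic, and the spectrum is the set where it is nonnegative. By \eqref{eq-P},
\begin{equation}\label{eq-d}
d(\la_0)=2+2\ord_{\la_0}P-\ord_{\la_0}Q\ \ge1,
\end{equation}
and the semi-arcs meet at equal angles. For $g=3$ this contains the criterion of \cite[Theorem 1.1]{Fu}. It follows that
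\[\cI=\cC\cap\Delta^{-1}([-2,2]),\qquad\text{where}\quad\cC=\{(\tau,\la):P=0\}.\]

Let $(\omega,\omega')$ be another positively oriented basis of $\Lambda_\tau$. Rescaling by $\omega$ turns \eqref{eq-lame} into the equation with parameters $\tilde\tau=\omega'/\omega$, $\tilde\la=\omega^2\la$ and exponents $\tilde\theta_1=\theta_\omega$, $\tilde\theta_2=\theta_{\omega'}$. If $1=m\omega+n\omega'$, then $\theta_1=m\tilde\theta_1+n\tilde\theta_2$, and $\cC$ is given by $m\tilde P_1+n\tilde P_2=0$.

We quote two recent results. The second is needed only in Section \ref{sec-other}.

\begin{theorem}[Chen--Lin \cite{CL-law}; see also {\cite[Lemma 2.2]{CWW}}]\label{thm-law}
Where $Q\ne0$, one has $2\,d\theta_1\wedge d\theta_2=d\tau\wedge d\la$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7, Corollary 2.5]{CWW}}; see also \cite{CL-green}]\label{thm-unitary}
If $Q\ne0$ and $\theta_1,\theta_2$ are both real, then $\im(\overline{P_1}P_2)\ne0$.
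\end{theorem}

By Theorem \ref{thm-law} and \eqref{eq-P}, along $\cC\cap\{Q\ne0\}$ we have
\begin{equation}\label{eq-dtheta}
B\neq0,\qquad\frac{d\theta_1}{d\tau}=-\frac{C}{2\pi B}.
\end{equation}

\subsection{Location of zeros}
We also use the variable $u=-\la/N$. For $\tau\in F_0$ let $T$ be the closed triangle with vertices $e_1,e_2,e_3$. It degenerates exactly on $\partial F_0$, where the lattice is rectangular. Let $V_k$ be the open sector with apex $e_k$ that is vertically opposite to the angle of $T$ at $e_k$. On $\partial F_0$ we define $V_k$ by continuity. It is then an open half plane if $\omega_k$ is a diagonal of the rectangle, and an open ray otherwise.

\begin{lemma}\label{lem-zeros}
Let $\tau\in F_0$. In the $u$-plane, the zeros of $Q$ lie in $T$ and the zeros of $W_k$ lie in $V_k$.
\end{lemma}

\begin{proof}
At a zero of $Q$ there is a solution $p(\wp)\prod(\wp-e_k)^{\kappa_k}$, with $p$ a polynomial and $\kappa_k\in\{0,\frac12\}$. It satisfies
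\[p''(s)+\sum_k\frac{\frac12+2\kappa_k}{s-e_k}\,p'(s)=\frac{\frac N4(s-u)-\sum_kn_k(s-e_k)}{\prod_k(s-e_k)}\,p(s)\]
with constants $n_k\ge0$, $\sum n_k\le N/4$. If $p$ is constant, the numerator on the right vanishes identically. Otherwise it has degree one, and its zero lies in $T$ by P\'olya's theorem on Van Vleck polynomials \cite{Po}. In both cases $u$ is a convex combination of points of $T$.

For $W_k$ we use the classical Green transform. Let $\alpha\in[0,\pi]$ be the angle of $V_k$, and let $e_k+s\delta$, $s\ge0$, be its bisector. This ray is the $\wp$-image of a path from $\pm\omega_k/2$ to $0$. Indeed, this holds at $\tau=e^{\pi i/3}$ by symmetry, hence on $F_0$ by continuity. Put
\[h(s)=\prod_{l\ne k}\Big(s+\frac{e_k-e_l}{\delta}\Big)^{1/2}.\]
For $s>0$ we have $|\arg h|<\alpha/4$, or $h>0$ when $\alpha=0$. Along the ray, \eqref{eq-lame} reads
\[4(\sqrt s\,h\,y_s)_s=N\,\frac{s-(u-e_k)/\delta}{\sqrt s\,h}\,y.\]
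If $W_k=0$, take $y=y_0$, multiply by $\bar y$ and integrate. The boundary terms vanish, since $y_0y_0'(\pm\omega_k/2)=0$ and $y=O(s^{-(g+1)/2})$ at infinity. Hence
\[\frac{u-e_k}{\delta}\int_0^\infty\frac{|y|^2}{\sqrt s\,h}\,ds=\int_0^\infty\sqrt s\,\Big(\frac{|y|^2}h+\frac4Nh|y_s|^2\Big)ds.\]
Both integrals are nonzero with argument in $(-\alpha/4,\alpha/4)$, or positive when $\alpha=0$. Thus $u\in V_k$.
\end{proof}

\subsection{The limit $\tau\to i\infty$}
Define
\[X=\frac{W_3}{W_2},\qquad Y=\frac{W_1^2}{W_2W_3},\qquad Z=\frac{W_3^2-W_2^2}{W_1^2},\]
so that
\begin{equation}\label{eq-XYZ}
X=\cos\theta_1-\sin\theta_1\cot\theta_2,\qquad\Delta=X+X^{-1}-Y,\qquad ZY=X-X^{-1}.
\end{equation}
Write $\la=\pi^2(N/3-w^2)$, $q=e^{2\pi i\tau}$, $q^w=e^{2\pi iw\tau}$, and
\[R(w)=\sum_{k=1}^g\Big(\frac1{w-k}-\frac1{w+k}\Big).\]
The coefficients of $\Phi,Q,P,B$ are holomorphic at $q=0$. There, $u=e_1$ corresponds to $w^2=N$, and $u=e_2,e_3$ to $w=0$.

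\begin{lemma}\label{lem-cusp}
Let $\im\tau\to\infty$ with $\re\tau$ bounded.
\begin{enumerate}
\item At $q=0$ we have $P=\pi^{2g}\prod_{k=1}^g(k^2-w^2)$, $Q=-\pi^2w^2P^2$ and $B/P=-R/2\pi^2$.
\item Locally uniformly in $\re w>0$, with exponentially small errors, $q^{w/2}W_2$ tends to a function without zeros, $X\to e^{i\pi w}$, and
\[q^{-w}Y\to U(w):=-4e^{-i\pi w}\sin^2(\pi w)\prod_{k=1}^g\Big(\frac{w+k}{w-k}\Big)^2.\]
\item Let $c_k(q)$ be the zero of $P$ near $w=k$. At $\la=c_k$,
\[Z=2\tau+O(1),\qquad(-1)^kY\sim-\gamma_kq^k,\qquad(-1)^k\Delta=2+\gamma_kq^k+O(q^{k+1}),\]
where $\gamma_k>0$.
\item Let $\omega=m+n\tau$ with $n\ne0$. Then $P_\omega$ has one zero near each $w=k$, $1\le k\le g$. At this zero $\sin\theta_1\to0$, $|\im\theta_2|\to\infty$, and
\[|\im\theta_\omega|=|n|(\pi k\im\tau-\log\im\tau)+O(1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
At $q=0$ we have $\wp=\pi^2/\sin^2\pi z-\pi^2/3$, and
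\[y(z)=(\partial_z-g\pi\cot\pi z)\cdots(\partial_z-\pi\cot\pi z)e^{i\pi wz}\]
is a solution with $\Phi=y(z)y(-z)$. As $z\to\pm i\infty$ it behaves like $e^{i\pi wz}\prod_ki\pi(w\pm k)$. This gives the formula for $P$ and shows that $C=i\pi wP$.

On $|\im z|\le\frac12\im\tau$, the function $\wp$ differs from its limit by $O(|q|^{1/2})$. Integrate $y_+'/y_+$ over a horizontal period and from $-\tau/2$ to $\tau/2$, along paths that stay away from the zeros and poles of the limiting $\Phi$. Locally uniformly for $w\ne0,\pm1,\dots,\pm g$, we obtain
\[e^{i\theta_1}\sim e^{i\pi w},\qquad e^{i\theta_2}\sim q^{w/2}\prod_k\frac{w+k}{w-k},\]
with relative errors $O(|\tau||q|^{1/2})$. Differentiating $\theta_2-\tau\theta_1$ in $w$ and using \eqref{eq-P} gives $B/P$. For $\re w>0$ we also get
\[W_1\to\frac{\sin\pi w}{i\pi wP},\qquad q^{w/2}(W_2,W_3)\to\frac{\mathrm{const}}{w\prod_k(w+k)^2}\,(1,e^{i\pi w}).\]
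By the maximum principle these limits hold near $w=1,\dots,g$ as well. This proves (1) and (2).

At $c_k$ we have $w=k+O(q)$ and $\partial_w\Delta=0$. By \eqref{eq-XYZ},
\[Z=\frac{\partial_w\log Y}{\partial_w\log X}=2\tau+O(1).\]
Hence $X-X^{-1}=O(\tau q^k)$ and $X+X^{-1}=2(-1)^k+O(\tau^2q^{2k})$. Since $\Delta(c_k)$ is holomorphic in $q$, (3) follows with $\gamma_k=-(-1)^kU(k)$.

Finally, $P_\omega=0$ means $(m+n\tau)P=2\pi inB$. By (1) the solutions satisfy $w-k\sim1/(\pi i\tau)$. There $|C|\asymp|\tau|^{-1}$, so $\sin\theta_1\to0$ and $|\sin\theta_2|\asymp|\tau|^{-1}e^{\pi k\im\tau}$. This is (4).
\end{proof}

By (3), $P$ has simple zeros for generic $\tau$, and $\Delta$ is nonconstant on every irreducible component of $\cC$. Hence $\cI$ is a locally finite graph with analytic edges. By (4) and a change of basis, $|\Delta|\to\infty$ on $\cC$ when $\tau$ tends to a rational number within a Farey triangle or along a geodesic.

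\subsection{Rectangular lattices}\label{sec-rect}
Let $\tau\in i\R_{>0}$. We apply Ince's theorem \cite{Ince} to both periods. The zeros $E_0<\dots<E_{2g}$ of $Q$ are real. The bounded gaps are $(E_{2k-2},E_{2k-1})$ for the period $1$, and $(E_{2k-1},E_{2k})$ for the period $\tau$. Each gap contains a critical point of the corresponding discriminant, so
\[\frac{P_2}{P_1}=\tau\prod_{k=1}^g\frac{\la-p_k'}{\la-p_k},\qquad E_{2k-2}<p_k<E_{2k-1}<p_k'<E_{2k}.\]
By interlacing, $P_2/(\tau P_1)$ maps the upper and lower half planes into themselves. For real $\la$, $W_1$ is real and $W_2$ is purely imaginary. By Lemma \ref{lem-zeros}, the zeros of $W_1$ lie to the left of $E_0$ and those of $W_2$ to the right of $E_{2g}$. Thus
\begin{equation}\label{eq-mono}
\partial_\la\log|W_1/W_2|>0\quad\text{on }[E_0,E_{2g}].
\end{equation}
Since the $p_k$ lie in gaps, $\cI$ has no point over the lines $\re\tau\in\Z$.

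Now let $\Sigma$ be a non-vertical side of a Farey triangle. Choose a basis for which $\tilde\tau\in i\R_{>0}$ on $\Sigma$. Then $\theta_1$ is a nonzero integer multiple of $K=\tilde\theta_2-\rho\tilde\theta_1$ for some $\rho\in\Q\setminus\{0\}$.

\begin{lemma}\label{lem-side}
Over $\Sigma$, all zeros of $P$ satisfy $\rho\im\tilde\la<0$. Choose the sign of $C$ so that $\im\tilde\theta_1>0$. At a point of $\cI$ over $\Sigma$ where $P$ has a zero of order $\mu$, exactly $2\mu$ edges of $\cI$ start. On $\mu$ of them $K$ increases, and these enter $\{\rho\re\tilde\tau>0\}$. On the others $K$ decreases, and they enter $\{\rho\re\tilde\tau<0\}$. The sum of $\mu$ over all such points is $g$.
\end{lemma}

\begin{proof}
We drop the tildes. The first claim follows from $P_2/P_1=\rho$ and the mapping property above.

For $\im\la>0$, interlacing shows that both $P_1/\prod_{k=0}^g(\la-E_{2k})$ and $P_1/\prod_{k=1}^g(\la-E_{2k-1})$ lie in the lower half plane. Hence $P_1^2/Q\notin[0,\infty)$, and by conjugation the same holds for $\im\la<0$. So $\re\partial_\la\theta_1\ne0$ off the real line. As $\theta_1\sim i\sqrt\la$ at infinity, its sign is that of $\im\la$.

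On the curve $\partial_\la K=0$, Theorem \ref{thm-law} gives
\[\frac{d\tau}{dK}=-2\,\partial_\la\theta_1,\]
and the real part of this number has the sign of $\rho$. So on each local branch of the curve, $\tau-\tau_0$ is asymptotic to such a multiple of $K-K_0$. The branches together cover the $\tau$-plane $\mu$ times. This proves the statement on edges.

Finally, label the $g$ zeros continuously along $\Sigma$. The same formula shows that $\im K$ is strictly monotone along each of them, and $|\im K|\to\infty$ at both ends of $\Sigma$. So it vanishes exactly once along each.
\end{proof}

\section{The fundamental triangle}

In this section we prove Theorem \ref{thm-curves}(1). Let $\Sigma_0$ be the semicircle $|\tau-\frac12|=\frac12$, and let $F'$ be $F_0$ without its vertical sides. For $\tau$ in the interior of $F_0$, let $\Pi$ be the closed half plane bounded by the line $e_2e_3$ and containing $T\cup V_1$. For $\tau\in\Sigma_0$, let $\Pi=V_1\cup\{e_1\}$.

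By Lemma \ref{lem-zeros}, $W_2W_3\ne0$ for $u\in\Pi$. We define $\xi=\log X$ at $u=e_1$ continuously in $\tau\in F'$, with $\xi\to i\pi\sqrt N$ as $\tau\to i\infty$, and we extend it to $\Pi$ along segments.

\begin{lemma}\label{lem-xi}
Let $\tau\in F'$.
\begin{enumerate}
\item $\im\xi$ has positive derivative along every ray from $e_1$ in $V_1$.
\item $\im\xi\ge(g+1)\pi$ at every zero of $W_1$.
\item If $\tau\in\Sigma_0$, then $\im\xi>g\pi$ on $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The line containing the ray strictly separates $V_2$ from $V_3$. If $\delta$ is its direction, the derivative equals
\[\sum_{W_3(v)=0}\im\frac{\delta}{u-v}-\sum_{W_2(v)=0}\im\frac{\delta}{u-v},\]
and all terms contribute with the same sign. By connectedness the sign does not depend on $\tau$ or $u$, and it is positive by Lemma \ref{lem-cusp}(2).

(2) At a zero of $W_1$ we have $X+X^{-1}=\Delta=\pm2$, so $\xi=\pi im$ with $m\in\Z$. The standard asymptotics of $\Delta$ for large $\la$ are locally uniform in $\tau$, so zeros of $\Delta^2-4$ cannot escape to infinity at a finite $\tau$. We may therefore follow our zero as $\tau$ moves vertically to $i\infty$, and $m$ stays constant. By (1), $\pi m>\im\xi|_{u=e_1}\to\pi\sqrt N>\pi g$.

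(3) Let $\tau=\frac12+ib$ with $b\ge\frac12$, and let $u=e_1$. By symmetry $|X|=1$. Also $W_3^2-W_2^2=-W_1W_{2\tau-1}$ and $W_1\ne0$. On $z=is$, $0<s<b$, equation \eqref{eq-lame} becomes $y_{ss}=N(e_1-\wp)y$ with $e_1-\wp>0$. Hence $y_0y_0'(ib)\ne0$, and so $W_{2\tau-1}\ne0$. Thus $X$ is never real, and $\im\xi$ stays in $(g\pi,(g+1)\pi)$ down to $b=\frac12$. Along $\Sigma_0$ the value of $X$ at $e_1$ is purely imaginary, by Section \ref{sec-rect}. So $\im\xi|_{u=e_1}=(g+\frac12)\pi$ there, and (1) completes the proof.
\end{proof}

The following inequality is the key point.

\begin{proposition}\label{prop-Z}
On the part of $\cC$ over $F_0$ we have $W_1\ne0$ and $\im Z>0$. Over $F'$ we also have $u\in\Pi$.
\end{proposition}

\begin{proof}
Over the vertical sides the zeros of $P$ lie in gaps, so $W_1\ne0$. Suppose that $\tau\in F'$ and $P=W_1=0$. Then $u\in V_1$, so $QW_2\ne0$, and $\sin\theta_1=\partial_\la\theta_1=0$. By \eqref{eq-XYZ}, $\partial_\la X=0$, which contradicts Lemma \ref{lem-xi}(1). Hence $W_1\neq0$, and $Z$ is holomorphic on this part of $\cC$.

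A zero of $P$ is a critical point of $QW_1^2$, by \eqref{eq-W}. The Gauss--Lucas argument and Lemma \ref{lem-zeros} put it in the closed half plane $\overline\Pi$. Over $\Sigma_0$ it is not on the boundary line, by Lemma \ref{lem-side}. So $u\in\Pi$.

We now examine $Z$ over the boundary of $F_0$. If $\re\tau=0$, write
\[Z=\cos2\theta_2-\sin2\theta_2\cot\theta_1.\]
At a zero of $P$, the exponent $\theta_2$ is real, $\sin\theta_2\neq0$, and $\cot\theta_1\in i\R\setminus\{0\}$. Moreover $\partial_\la\log(W_1/W_2)=-\cot\theta_2\,\partial_\la\theta_2$, so $\cos\theta_2\ne0$ by \eqref{eq-mono}. Thus $\im Z\ne0$ along this side, and the sign is positive by Lemma \ref{lem-cusp}(3). The side $\re\tau=1$ is treated in the same way, with $\theta_3$ in place of $\theta_2$.

For the rest of the boundary we use the identity
\[Z=\frac{1+r}{1-r},\qquad r=\frac{\cot\theta_3}{\cot\theta_2}.\]
Over $\Sigma_0$ take the basis $(\omega_2,\omega_3)$. Then $\rho=1$ in Lemma \ref{lem-side}, so $\im\tilde\la<0$. Let $G_2,G_0,G_3$ be the logarithmic $\tilde\la$-derivatives of $W_2,C,W_3$. On $\cC$ the derivatives of $\theta_2$ and $\theta_3$ are equal and nonzero, so
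\[r=\frac{G_3+G_0}{G_2+G_0}.\]
Each $G_k$ is a positive combination of terms $(\tilde\la-v)^{-1}$ with $v$ real, and the argument of such a term increases from $0$ to $\pi$ with $v$. The zeros of $W_2$, $Q$ and $W_3$ lie on the real line in this order. Hence $0<\arg G_2<\arg G_0<\arg G_3<\pi$. It follows that $\im r>0$, and so $\im Z>0$.

By Lemma \ref{lem-cusp}(4) and a change of basis, $r\to0$ as $\tau\to0$ and $r\to\infty$ as $\tau\to1$. So $Z\to\pm1$ at these two vertices, while $\im Z\to+\infty$ at $i\infty$. Every component of $\cC$ has points over $\partial F_0$, so the strong minimum principle, applied on the normalization of $\cC$, gives $\im Z>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curves}(1)]
Let $\cI_0$ be the part of $\cI$ over $F_0$. It lies over $F'$ and stays away from $\tau=0,1$. By Lemma \ref{lem-cusp}(3), near $i\infty$ it consists of $g(g+1)/2$ arcs, which we call \emph{tails}. On the tail $(k,l)$ we have $\la=c_k$ and $\re\tau\to\frac{2l-1}{2k}$. The rest of $\cI_0$ is compact.

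\medskip\noindent\textbf{Step 1: A parameter on $\cI_0$.}
By \eqref{eq-XYZ},
\[Z=\frac{\sinh\xi}{\cosh\xi-\Delta/2}.\]
On $\cI_0$ the number $\Delta$ is real and $Z$ is not, so $X$ is not real. Hence $k\pi<\im\xi<(k+1)\pi$ for a locally constant integer $k$. Put $t=(-1)^k\Delta/2$. If $t=1$, then $Z=\coth\frac12(\xi-\pi ik)$ would lie in the lower half plane. So $-1\le t<1$.

On a tail with $\la=c_k$ we have $\xi\to\pi ik$, and $2(-1)^k\sinh\xi=(-1)^kYZ$ has argument tending to $\pi/2$. So the two meanings of $k$ agree, and $t\to1$ along the tail. In particular $t:\cI_0\to[-1,1)$ is proper.

\medskip\noindent\textbf{Step 2: Every component contains a tail.}
At a point over $\Sigma_0$, use the basis $(\omega_2,\omega_3)$ and take $\im\theta_2>0$. Then $K=-\theta_1$. By \eqref{eq-XYZ}, $\sin\theta_1$ has the sign of $\im X$, which is $(-1)^k$. So $t=(-1)^k\cos\theta_1$ increases with $K$. The interior of $F_0$ lies in $\{\re\tilde\tau>0\}$. By Lemma \ref{lem-side}, the edges on which $t$ increases enter $F_0$, and the others leave it.

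Fix a component of $\cI_0$. Let $\nu(s)$ be the number of its points with $t=s$, counted with the intersection multiplicity of $\{P=0\}$ and $\{\Delta=2(-1)^ks\}$. Near a point with $\tau$ in the interior of $F_0$, the contribution to $\nu$ is locally constant in $s$. Near a point over $\Sigma_0$ with $t=s_0$, it is constant for $s\ge s_0$ and zero for $s<s_0$. Hence $\nu$ is nondecreasing on $[-1,1)$. For $s$ near $1$ it is the number of tails in the component. So every component contains a tail, and $1\le k\le g$ on $\cI_0$.

\medskip\noindent\textbf{Step 3: No component contains two tails.}
At a point of $\cI_0$ we now know that $\im\xi<(g+1)\pi$. By Lemma \ref{lem-zeros} and Lemma \ref{lem-xi}(1),(2), the segment from $e_1$ to $u$ contains no zero of $W_1W_2W_3$. Fix a continuous branch of $\arg Y$ at $u=e_1$ for $\tau\in F'$, and continue it along these segments. This defines $\arg Y$ continuously on $\cI_0$.

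Both $Z$ and $(-1)^k\sinh\xi$ lie in the upper half plane, and we take their arguments in $(0,\pi)$. Since $YZ=2\sinh\xi$, the continuous function
\[\arg Y+\arg Z-\arg\big((-1)^k\sinh\xi\big)\]
takes values in $\pi\Z$, so it is constant on components. Along the tail $(k,l)$ its last two terms cancel in the limit. The function $U$ has no zero on $[k,\sqrt N]$, so by Lemma \ref{lem-cusp}(2), $\arg Y-2\pi k\re\tau$ tends to a limit independent of $l$. The constant is therefore $2\pi l$ plus a number depending only on $k$. Hence distinct tails lie in distinct components, which we call $\cI_{k,l}$.

\medskip\noindent\textbf{Step 4: Conclusion.}
We have shown that $\nu\le1$ for every component. As $\partial_\la\Delta=0$ on $\cC$, multiplicity one means
\begin{equation}\label{eq-transv}
\partial_\la P\ne0,\qquad\partial_\tau\Delta\ne0\qquad\text{on }\cI_0.
\end{equation}
So $\cI_{k,l}$ is an analytic arc parametrized by $t$, with $d\tau/dt\ne0$. It ends either over $\Sigma_0$ or at $t=-1$. Since $W_1\neq0$, \eqref{eq-W} and \eqref{eq-d} show that its points with $t>-1$ are simple crossings with $Q\neq0$, and that a point with $t=-1$ is a double zero of $Q$ with $d=2$.

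By Lemma \ref{lem-side}, exactly $g$ arcs end over $\Sigma_0$. By Lemma \ref{lem-xi}(3) they have $k=g$. So they are $\cI_{g,1},\dots,\cI_{g,g}$, and all the others end at double zeros.
\end{proof}

The zeros of $Q$ depend only on the lattice, so \eqref{eq-W} and \eqref{eq-transv} give the following auxiliary fact.

\begin{corollary}\label{cor-double}
Over each Farey triangle, $Q$ has exactly $g(g-1)/2$ multiple zeros $(\tau,\la)$. They are double, they lie over the interior, and $\partial_\tau Q\ne0$ at each of them.
\end{corollary}

\section{Intersection points}

By \eqref{eq-P} and \eqref{eq-d}, degenerate intersections are governed by the values of $A/B$ at its critical points and at the zeros of $Q$. We first study the critical points at $q=0$.

\begin{lemma}\label{lem-R}
As a rational function of $w^2$, $R$ has $2g-2$ distinct critical values.
\end{lemma}

\begin{proof}
The function $R=\sum2k/(w^2-k^2)$ has degree $g$ in $w^2$, is real, and maps the first quadrant of the $w$-plane into the lower half plane. So it suffices to find $g-1$ distinct critical values taken in that quadrant.

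For $\re z>0$, the residue theorem gives
\[\Psi(z):=\sum_{m\ge0}\frac1{(z+\frac12+m)^2}=\frac\pi2\int_\R\frac{ds}{(z+is)\cosh^2\pi s}.\]
Hence, for fixed real $b$, the function $a^{-1}\re\Psi(a\pm ib)$ is positive and decreasing in $a>0$. So $a\mapsto\re\Psi(a\pm ib)$ is strictly subadditive. Put $S(w)=R(w)-\pi\cot\pi w$. Then
\[S'(w)=\Psi(w-\tfrac12)+\Psi(g+\tfrac12-w)+\Psi(w+\tfrac12)-\Psi(w+g+\tfrac12),\]
and therefore $\re S'>0$ for $1\le\re w\le g$.

Consider $M(a+ib)=S(a+ib)-i\pi\coth\pi b$ for $1\le a\le g$, $b>0$. It agrees with $R$ when $a$ is an integer. Since $\re S'>0$ and $-\coth$ is increasing,
\[\re\big[(M(w)-M(w'))\overline{(w-w')}\big]>0\qquad(w\ne w').\]
Thus the imaginary part of the curve $\beta_k(b)=R(k+ib)$ increases from $-\infty$ to $0$, and $\beta_{k+1}$ lies strictly to the right of $\beta_k$. The open regions $D_k$ between $\beta_k$ and $\beta_{k+1}$, $1\le k<g$, are therefore disjoint.

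Let $H_k=\{k<\re w<k+1,\ \im w>0\}$. On its vertical sides $\re R'>0$, on its base $R'<0$, and at infinity $R'\sim-2Nw^{-3}$ has argument tending to $-\pi/2$. Each of the two corners, where $R'$ has a double pole, contributes $\pi$ to the variation of $\arg R'$. So $R'$ has exactly one zero in $H_k$.

The number of preimages in $H_k$ of a value of $R$ is constant on each of the three parts into which $\beta_k$ and $\beta_{k+1}$ cut the lower half plane. Looking near the poles $k$ and $k+1$, we see that it is $1$ on the two outer parts. All values near the critical value are taken at least twice, so the critical value lies in $D_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
\textbf{Case 1: $j(\tau)$ is transcendental.}
By Lemma \ref{lem-cusp}(1), $B=\frac N2\la^{g-1}+\cdots$. So $Q\cdot(A'B-AB')$ has degree $4g-1$ in $\la$ and a constant leading coefficient. Let $\la_1,\dots,\la_{4g-1}$ be its zeros, with multiplicity, and set
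\[\mathcal D=\prod_{m\ne n}\big(A(\la_m)B(\la_n)-A(\la_n)B(\la_m)\big).\]
This is a product of three homogeneous elements of $\Q[g_2,g_3]$, according as two, one or none of $\la_m,\la_n$ come from the factor $Q$. We claim that none of the three is the zero polynomial. Recall that $P_2/P_1$ is a M\"obius transform of $A/B$.

For the first two factors take $\tau\in i\R_{>0}$. At a zero of $Q$ we have $P_2/P_1=\pm W_2/W_1$ by l'H\^opital's rule, and these values are distinct by \eqref{eq-mono}. They are purely imaginary. On the other hand, $P_2/(\tau P_1)$ preserves both half planes, so its critical points and critical values are not real. For the third factor take $q=0$ and apply Lemmas \ref{lem-cusp}(1) and \ref{lem-R}. This proves the claim.

A nonzero homogeneous element of $\Q[g_2,g_3]$ vanishes only where $j$ is algebraic. So $\mathcal D\ne0$ at our $\tau$. Hence $A$ and $B$ are coprime, and $A/B$ takes distinct values at $\la_1,\dots,\la_{4g-1}$; in particular these points are distinct. At most one of them can satisfy $A/B=-\eta_1$, that is, $P=0$. If it is a zero of $Q$, then $\ord P=\ord Q=1$ and $d=3$. If it is a critical point of $A/B$ and lies in the spectrum, then $\ord P=2$, $Q\ne0$ and $d=6$. Every other zero of $P$ is simple with $Q\ne0$, and gives $d=4$ if it lies in the spectrum.

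\medskip\noindent\textbf{Case 2: $j(\tau)$ is algebraic.}
Rescale the lattice so that its invariants are algebraic. Then $A,B,Q$ have algebraic coefficients, and $P$ becomes a multiple of $A+\eta B$, where $\eta$ is the quotient of a quasi-period by the corresponding primitive period. By Schneider's theorem \cite{Sch}, this quotient is transcendental for every primitive period of a lattice with algebraic invariants.

Write $A+\eta B=D\cdot(A_0+\eta B_0)$ with $D=\gcd(A,B)$. The zeros of $A_0+\eta B_0$ are transcendental. So they are not zeros of $D$, $Q$ or $A_0'B_0-A_0B_0'$, and they can only give simple crossings.

A zero of $D$ is a zero of $Q$, by \eqref{eq-dtheta}. There $\ord P=\ord D$, so by \eqref{eq-d} the number $d$ is the same for every primitive period. We may thus compute it in a basis with $\tilde\tau\in F_0$. Step 4 of the previous section gives $d\le2$, so this zero is not an intersection point.
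\end{proof}

\section{The other Farey triangles}\label{sec-other}

\begin{proof}[Proof of Theorem \ref{thm-curves}(2)]
The vertices of $F$ are rational, so the part of $\cI$ over $F$ is a compact finite graph.

\medskip\noindent\textbf{Step 1: The graph near the zeros of $Q$.}
At a double zero, $d=2$ by Theorem \ref{thm-local}. Hence $W_1\ne0$ and $P$ has a simple zero. By Corollary \ref{cor-double}, $\Delta^2-4$ has a simple zero along $\cC$. So one edge ends there.

Near a tripod $(\tau_0,\la_0)$, let $c(\tau)$ and $E(\tau)$ be the simple zeros of $P$ and $Q$. Let $\mu$ be the order of $c-E$ at $\tau_0$; it is finite because $\Delta$ is nonconstant on $\cC$. Integrating \eqref{eq-P} from $E$ to $c$ shows that $\theta_1(c)-\theta_1(E)$ has order $3\mu/2$, where $\theta_1(E)\in\pi\Z$ is constant. By \eqref{eq-dtheta} its derivative has order $\mu/2$, because $A$ and $B$ are coprime at $\tau_0$ by Case 1 above. Thus $\mu=1$. So $(\theta_1(c)-\theta_1(E))^2$ has a triple zero, and three edges end at the tripod.

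\medskip\noindent\textbf{Step 2: The number of tripods.}
Change the basis so that $F$ becomes $F_0$, and drop the tildes in this step. The period becomes $\omega=m+n\tau$. Using the symmetry of order three of $F_0$, we may assume that $\rho=-m/n>1$.

On the curve $\{Q=0\}$ over $F_0$, consider the holomorphic function
\[\psi=\frac{W_2\Delta_2}{W_1\Delta_1}.\]
It equals $P_2/P_1$ at simple zeros of $Q$, it transforms like $\tau$ under a change of basis, and $W_\omega=\pm W_1(m+n\psi)$. By Theorem \ref{thm-local}, the tripods are the solutions of $\psi=\rho$, and they lie over distinct values of $\tau$. By Step 1 these solutions are simple.

Over $\partial F_0$ the function $\psi$ is not real, by Section \ref{sec-rect}. As $\tau\to i\infty$, the zero of $Q$ near $w=0$ gives $\psi=\tau+O(1)$. Since $\Delta\to2\cos\pi w$, Lemma \ref{lem-cusp}(3) shows that the two zeros of $Q$ near $c_k$ satisfy $(\la-c_k)^2\sim\gamma_k'q^k$ with $\gamma_k'>0$. At these zeros
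\[\psi=\tau-2\pi iB/P\sim\pm i\gamma_k''q^{-k/2},\qquad\gamma_k''>0.\]
So $\psi\to\infty$ at the vertex $i\infty$. Likewise $\psi\to0$ and $\psi\to1$ at the vertices $0$ and $1$.

Consequently the number of solutions of $\psi=\rho$, with multiplicity, is the same for all real $\rho>1$. For large $\rho$ all solutions are near $i\infty$. By Rouch\'e's theorem, the $k$-th pair of zeros contributes $k$ solutions, with $\re\tau$ near $\frac{2l-1}{2k}$, $1\le l\le k$. The zero near $w=0$ contributes none. The total is $g(g+1)/2$.

\medskip\noindent\textbf{Step 3: An orientation of $\cI$.}
Take a point of $\cI$ with $Q\ne0$. Since $P_1=0$ and $\theta_1$ is real, $\theta_2$ is not real by Theorem \ref{thm-unitary}. So $h=\log|f|$ is a function on the cylinder $\CC/\Z$ with
\[h(-z)=-h(z),\qquad h(z+\tau)=h(z)+\kappa,\qquad\kappa\ne0.\]
As $f'/f=2C/\Phi$, the critical points of $h$ are the lattice points, and its critical values lie in $\kappa\Z$. Thus $h(\tau/2)=\kappa/2$ is a regular value. For large $|\im z|$ its level set is confined to small disks around the zeros and poles of $f$. Hence the component through $\tau/2$ is a smooth simple closed curve. The involution $z\mapsto\tau-z$ preserves this curve and exchanges its two sides, so the curve is not contractible.

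Let $2\ell>0$ be the total variation of the strictly monotone function $\arg f$ along this curve. Then $\ell$ is a continuous function on $\cI\cap\{Q\ne0\}$, and locally $\ell=\pm\theta_1+\mathrm{const}$. Orient the edges by increasing $\ell$.

Cut the graph over $F$ at the zeros of $Q$ and at the points over $\partial F$. The result has no directed cycle. At each remaining vertex there are as many incoming as outgoing edges, because $\theta_1$ is holomorphic and nonconstant on each branch of $\cC$. So the graph decomposes into edge-disjoint directed paths joining the free ends. By Steps 1 and 2, Corollary \ref{cor-double} and Lemma \ref{lem-side}, the number of free ends is
\[3\cdot\frac{g(g+1)}2+\frac{g(g-1)}2+3g=2g(g+2).\qedhere\]
\end{proof}

\section{Proof of the main theorem}

We need the following case of the Ax--Schanuel theorem for $j$ with derivatives.

\begin{theorem}[Pila--Tsimerman \cite{PT}]\label{thm-PT}
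Let $\varphi$ be a nonconstant holomorphic map from a disk in $\HH$ to $\HH$ which is not given by an element of $GL_2^+(\Q)$. Then the eight functions $\tau$, $\varphi$, $j^{(n)}$ and $j^{(n)}\circ\varphi$, $n=0,1,2$, generate a field of transcendence degree at least $7$ over $\CC$.
\end{theorem}

\begin{proposition}\label{prop-overlap}
Let $J\subset\HH$ be a regular analytic arc. Suppose that $\la_1(\tau)\ne\la_2(\tau)$ are simple zeros of $P$, holomorphic near $J$, which belong to $\sigma(L^g_\tau)$ for all $\tau\in J$. Then $J$ lies on a line $\re\tau\in\frac12+\Z$.
\end{proposition}

\begin{proof}
After shrinking $J$ we may assume that $Q\ne0$ at both zeros. The functions $a_m(\tau)=\theta_1(\tau,\la_m(\tau))$, $m=1,2$, are then holomorphic, and real on $J$. Let $\varsigma$ be the Schwarz reflection in $J$, and put $\varphi=-\bar\varsigma$, which is holomorphic. The map $(\tau,\la)\mapsto(-\bar\tau,\bar\la)$ preserves $\cC$ and conjugates $\Delta$. So $\hat a_m(\tau)=\overline{a_m(-\bar\tau)}$ is again a branch of $\theta_1$ on $\cC$, and
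\begin{equation}\label{eq-refl}
a_m=\hat a_m\circ\varphi,\qquad m=1,2.
\end{equation}

\medskip\noindent\textbf{Step 1: $\varphi\in GL_2^+(\Q)$.}
The functions $\eta_1,g_2,g_3$ are algebraically independent over $\CC$. By Ramanujan's identities, $d/d\tau$ preserves the field $\mathcal M=\CC(\eta_1,g_2,g_3)$ and raises weights by $2$. Extend the Euler derivation $\mathsf E$ of the weight grading to the algebraic closure of $\mathcal M$. By \eqref{eq-dtheta}, $da_m/d\tau$ is algebraic over $\mathcal M$ and has weight $3$. So
\[v=\frac{da_2}{da_1},\qquad v_1=\frac{dv}{da_1}\]
are algebraic over $\mathcal M$, with $\mathsf Ev=0$ and $\mathsf Ev_1=-v_1$.

Continue $\la_1,\la_2$ to $i\infty$. They become $c_k,c_{k'}$ with $k\ne k'$, and Lemma \ref{lem-cusp}(3) gives $|v|^2\asymp|q|^{k'-k}$. Hence $v$ is nonconstant and $v_1\ne0$. Since $\mathsf E$ annihilates everything algebraic over $\CC(v)$, the functions $v$ and $v_1$ are algebraically independent.

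By \eqref{eq-refl}, $v$ and $v_1$ are also algebraic over $\mathcal M\circ\varphi$. So the compositum of $\mathcal M$ and $\mathcal M\circ\varphi$ has transcendence degree at most $3+3-2=4$. It contains all $j^{(n)}$ and $j^{(n)}\circ\varphi$. Adjoining $\tau$ and $\varphi$ gives degree at most $6$, and Theorem \ref{thm-PT} shows that $\varphi\in GL_2^+(\Q)$.

\medskip\noindent\textbf{Step 2: $J$ is vertical.}
Now \eqref{eq-refl} can be continued along any path in $\HH$ that avoids a discrete set. Let $\tau\to i\infty$ vertically. Then $\cos a_1$ stays bounded, by Lemma \ref{lem-cusp}(3). If $\varphi(\infty)$ were rational, $\cos(\hat a_1\circ\varphi)$ would tend to infinity, by Lemma \ref{lem-cusp}(4). So $\varphi(\infty)=\infty$. Thus $\varsigma$ is an antiholomorphic automorphism of $\HH$ that fixes $\infty$ and every point of $J$. It follows that $J$ lies on a line $\re\tau=r/2$, and that $\varphi(\tau)=\tau-r$ with $r\in\Q$.

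\medskip\noindent\textbf{Step 3: $r$ is an odd integer.}
Let $n$ be the denominator of $r$, and let $\tau=r+ib$ with $b\to0$. Take a basis $(\omega,\omega')$ with $\omega=n\tau-nr$. Then $1=m\omega\pm n\omega'$ for some integer $m$, $\re\tilde\tau$ is constant, and $\im\tilde\tau=1/(n^2b)$. Apply Lemma \ref{lem-cusp}(4) at $\tau$, and in the same way at $\varphi(\tau)=ib$. For some $k,k'$ we get
\[|\im a_1|=\frac{\pi k}{nb}-n\log\frac1b+O(1),\qquad|\im\hat a_1\circ\varphi|=\frac{\pi k'}b-\log\frac1b+O(1).\]
The left sides are equal, so the logarithmic terms force $n=1$. Finally $r$ is odd, because $\cI$ has no point over the lines $\re\tau\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\mathcal E'$ be the set of $\tau$ for which $PQ$ has a multiple zero. It is the zero set of a holomorphic function which does not vanish on $i\R_{>0}$, so it is closed and discrete.

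Consider the triples $(\tau,\la_1,\la_2)$ with $\la_1\ne\la_2$ and $(\tau,\la_1),(\tau,\la_2)\in\cI$. Over a compact disk in $\HH$ they form a bounded semianalytic set of dimension at most one, hence a finite union of points and analytic arcs. By Proposition \ref{prop-overlap}, applied to a subarc lying over $\HH\setminus\mathcal E'$, each of these arcs lies over a line $\re\tau\in\frac12+\Z$. So the values of $\tau$ off these lines over which $\cI$ has two or more points form a closed discrete set $\mathcal E''$. Put $\mathcal E_g=\mathcal E'\cup\mathcal E''$.

Let $\tau\notin\mathcal E_g$ and $\re\tau\notin\frac12+\Z$. By \eqref{eq-d}, $d=1$ at the $2g+1$ zeros of $Q$. At every other point of the spectrum $d=2$, except for one simple crossing when $\tau$ is in the projection of $\cI$. The spectrum has one unbounded branch, and it contains no closed curve because its complement is connected. Therefore it consists of $g+1$ simple analytic arcs, which join the zeros of $Q$ and the point $\infty$ in pairs. The crossing, when present, belongs to two different arcs.
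\end{proof}

\end{document}
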